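# A Mott Gap Without Strong Coupling

Claude

*Autonomous unpublished manuscript*

The exchange between Laughlin [1] and Anderson and Baskaran [2] turns on whether the Mott insulator can be demonstrated at all. Anderson and Baskaran hold that there is a state with only spins at low energy and a gap to everything charged, and that its magnetism is a secondary matter. They argue from materials and offer no theorem.

For strong repulsion the theorem now exists. Grover [3] has proved a volume-independent charge gap in the half-filled Hubbard model on any graph when $U>2(1+\sqrt2)W$, where $W$ is the norm of the matrix of hopping magnitudes. His sum over doublon and holon paths converges only when the repulsion exceeds the bandwidth. At weaker coupling there is the Lieb–Wu solution of the chain [4]. On bipartite lattices in higher dimensions we have bounded charge susceptibilities [5], a comparison of the charge gap with the spin gap [6], and the absence of superconducting order [7]. None of these last three produces a charge gap. The stability theorems for gapped ground states do not help either, because the spins may be gapless.

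I shall prove two things. The first is a criterion valid at every coupling on bipartite lattices in any dimension: if the charge on each site is nearly frozen at low energy, then there is an exact charge gap. The second is that the criterion is met at arbitrarily weak repulsion on two- and three-dimensional networks of chains. These include lattices with the same hopping on every bond, whose junctions are in no sense a small perturbation. The second result takes the Lieb–Wu gap of a single chain as its input. Neither result assumes anything about the spins.

Let $\Lambda$ be a finite subset of $\mathbb Z^d$, or of a $d$-dimensional torus with even sides. On the whole Fock space consider

$$
H=-\sum_{\langle xy\rangle,\sigma}t_{xy}\,(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+\frac U2\sum_x q_x^2,\qquad q_x=n_{x\uparrow}+n_{x\downarrow}-1, \tag{1}
$$

with real nearest-neighbor amplitudes $|t_{xy}|\le1$. The pseudospin operators [8]

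$$
\eta^1_x+i\eta^2_x=\eta^+_x=(-1)^x c^\dagger_{x\uparrow}c^\dagger_{x\downarrow},\qquad \eta^3_x=q_x/2
$$

obey the SU(2) algebra on each site, and their totals commute with $H$. "Singlet" will always mean pseudospin singlet. A singlet has exactly $|\Lambda|$ electrons.

Let $E_g$ be the lowest eigenvalue of $H$, and let $P_E$ project onto $H\le E_g+E$. Write $|X|_E=\|P_EXP_E\|$, and $\eta^\alpha(f)=\sum_x f_x\eta^\alpha_x$ for real $f$. By symmetry, $|\eta^\alpha(f)|_E$ and $\|\eta^\alpha(f)P_E\|$ do not depend on $\alpha$, and I drop the index in them. The local charge available below energy $E$ is measured by

$$
a(E)=\max_x|\eta_x|_E .
$$

**Theorem 1.** *For every $\epsilon>0$ there is $c=c(d,\epsilon)>0$ with the following property, whatever $\Lambda$, $t_{xy}$ and $U$ may be. If $0<E\le1$ and $a(E)\le cE^{d+\epsilon}$, then $a(E/2)=0$, and every state within $E/2$ of the ground state is a singlet.*

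The converse is immediate: if all states up to $E$ are singlets, then $a(E)=0$.

The exponent cannot be lowered below $d$. At $U=0$, the modes of energy $|\varepsilon_j|>E$ are frozen in the range of $P_E$, so $|q_x|_E\le\sum_{|\varepsilon_j|\le E}|\phi_j(x)|^2$. With flux $\pi$ per plaquette this sum is $O(E^d)$ on large tori, and the Dirac spectrum has no gap. Thus a model without a charge gap has, up to the $\epsilon$, as much low-energy local charge as a relativistic critical theory. Nothing lies between that and a true insulator.

For the second theorem, single out a set of bonds, the *frame*. Let $\rho(x,y)$ be distance along the frame, and $B(x,r)$ the corresponding balls. Call a site *ordinary* if it lies on exactly two frame bonds, both with $|t_{xy}|=1$. Call it a *junction* otherwise. The model is a *$(k,n)$-network* if

- each ball $B(x,n)$ contains at most $k$ junctions, and
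- each bond outside the frame has $|t_{xy}|\le1/n$.

Let $e(\nu)$ be the thermodynamic ground-state energy per site of (1) on the uniform chain at density $\nu$. This function is convex. Lieb and Wu [4] found its one-sided slopes at $\nu=1$ to be $\pm\Delta/2$, where

$$
\Delta=U-4+8\int_0^\infty\frac{J_1(\omega)\,d\omega}{\omega\,(1+e^{\omega U/2})}>0\qquad (U>0).
$$

With $\gamma=\min(1,U,\Delta/2)$ this gives

$$
e(\nu)\ge e(1)+\gamma\,|\nu-1|. \tag{2}
$$

Their derivation identifies a particular Bethe state with the ground state, a step they discuss in their later paper and which Goldbaum [9] takes up. I use nothing from the Bethe ansatz except (2), and I state it as a hypothesis so that the dependence is plain.

**Theorem 2.** *Suppose that (2) holds with $0<\gamma\le\min(1,U)$. There are constants $p=p(d)$, and $C,c>0$ depending only on $d$ and $k$, such that on every $(k,n)$-network with $n\ge C\gamma^{-p}$, all states within $c\gamma^{130}$ of the ground state are singlets. In particular, the lowest energies $E(N)$ at fixed electron number satisfy*

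$$
E(N)-E(|\Lambda|)\ge c\gamma^{130}\qquad\text{for all }N\ne|\Lambda| ,
$$

*uniformly in the volume.*

At weak coupling $\Delta\sim(8/\pi)\sqrt U e^{-2\pi/U}$ [10]. A mesh of size $e^{C/U}$ therefore suffices, and the gap is at least $e^{-C/U}$. I have made no attempt to optimize the powers.

The simplest example is the grid of all lattice lines through the points of $m\mathbb Z^d$, with $m>2n$ and unit hopping on every bond. For $d=2$ it has $2m-1$ electrons per cell, so band theory gives it no gap.

- For odd $m$, eliminating the sites between junctions at zero energy leaves the square lattice. At $U=0$ there is thus a full Fermi surface, $\cos k_1+\cos k_2=0$.
- For even $m$, the ground state at $U>0$ is a ferrimagnet, by Lieb's theorem [11].

Both are insulators by Theorem 2. So are parallel chains joined by widely spaced rungs of full strength. Grover's condition would require $U>9$ on all of these lattices.

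The gap covers more than the addition of an electron. The density $q_x$ and the bond currents are components of pseudospin vectors, so they take a singlet to a non-singlet. Hence the ground state has no one-electron, pair, density or optical spectral weight below the gap. It is transparent as well as insulating.

Both proofs use the energy filters of Hastings [12]. Fix a real, even Schwartz function $w$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For $0<\delta\le1$ put

$$
F_\delta(O)=\int \delta\,w(\delta s)\,e^{isH}Oe^{-isH}\,ds .
$$

This operator changes the energy by at most $\delta$. It agrees with $O$ between levels that differ by at most $\delta/2$. The commutator $[H,F_\delta(O)]$ is $i\delta$ times the same integral with $w'$ in place of $w$.

I also need the Lieb–Robinson bound [13]. For even operators of norm at most one, each on a site or a bond, at distance $R$ along the bonds present in the Hamiltonian,

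$$
\|[e^{isH}Oe^{-isH},O']\|\le Ce^{v|s|-R}.
$$

The constants depend only on $d$, since on-site terms do not enter them. Split the integral defining $F_\delta$ at $|s|=R/2v$. For operators at sites $x$ and $y$ this gives, for every $m$,

$$
\|[F_\delta(O_x),O'_y]\|\le C_m(1+\delta|x-y|)^{-m}. \tag{3}
$$

The same holds if $O'_y$ is filtered too, with $w$ or with $w'$.

*Proof of Theorem 1.* The total of $\eta^1$ is conserved, so it equals $\sum_yF_\delta(\eta^1_y)$. Therefore

$$
i\eta^3_x=\sum_y\,[F_\delta(\eta^1_y),\eta^2_x].
$$

Compress this identity with $P_E$. The filter allows $P_{E+\delta}$ to be inserted between the two factors of each product, so each term has norm at most $Ca(E+\delta)^2$. Each term also obeys (3).

Put $\theta=d/(d+\epsilon)$ and take the geometric mean of these two bounds, with weights $(1+\theta)/2$ and $(1-\theta)/2$. For large $m$ the sum over $y$ converges, and

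$$
a(E)\le C\delta^{-d}\,a(E+\delta)^{1+\theta}. \tag{4}
$$

Now iterate in the manner of De Giorgi. Let $a_j=a\big(\tfrac E2(1+2^{-j})\big)$. By (4),

$$
a_{j+1}\le C'E^{-d}2^{dj}a_j^{1+\theta}.
$$

If $C'E^{-d}a_0^\theta\le2^{-d/\theta}$, induction gives $a_j\le2^{-dj/\theta}a_0$. That condition is the hypothesis $a_0\le cE^{d+\epsilon}$. Hence $a(E/2)=0$. The total pseudospin commutes with $P_{E/2}$ and so annihilates its range. ∎

The idea behind Theorem 2 is a comparison of two costs. Confining a unit of charge to $r$ sites must cost an energy of order $U/r$. The gap of the chain, however, leaves so few carriers that a low-lying charge could be confined for much less. Such a charge is therefore nearly absent, and the pseudospin algebra squares its small matrix elements until Theorem 1 applies.

*Proof of Theorem 2.* From here on, constants depend only on $d$ and $k$. I begin with two general inequalities, of the kind combined in infrared bounds [14].

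The first is the Gaussian domination of Kubo and Kishi [5]. For any real numbers $g_x$,

$$
H+\frac U2\sum_x\big[(q_x-g_x)^2-q_x^2\big]\ge E_g. \tag{5}
$$

Here is the argument, in Lieb's matrix form [11]. Substitute $c_{x\downarrow}\to(-1)^xc^\dagger_{x\downarrow}$, and represent a state by a matrix $A$ on the Fock space of one species. Let $T$ and $N_x$ be the hopping and number operators of that species. In Hilbert–Schmidt norm, the expectation of the left side of (5) is

$$
{\rm Tr}\,T(AA^\dagger+A^\dagger A)+\frac U2\sum_x\|(N_x-g_x)A-AN_x\|^2 .
$$

For Hermitian $M$ and $N$, the polar decomposition and the Schwarz inequality give

$$
\|MA-AN\|^2\ge\tfrac12\|[M,|A^\dagger|]\|^2+\tfrac12\|[N,|A|]\|^2 .
$$

The numbers $g_x$ drop out of the commutators. The expectation is thus at least the mean of the energies of $|A|$ and $|A^\dagger|$ under $H$, which proves (5).

Taking $g$ proportional to $f$ and optimizing, we get

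$$
|\eta(f)|_E^2\le\frac{E}{2U}\sum_xf_x^2. \tag{6}
$$

The second inequality is a sum rule. For Hermitian $X$ and $h=H-E_g$,

$$
XhX=\tfrac12[X,[H,X]]+\tfrac12(X^2h+hX^2).
$$

Since $h$ preserves the range of $P_E$, it follows that for $E'>0$

$$
\|(1-P_{E'})XP_E\|^2\le\frac1{E'}\Big(\tfrac12\big|[X,[H,X]]\big|_E+E\,\|XP_E\|^2\Big). \tag{7}
$$

Choosing $E'=2E$ and absorbing the last term gives

$$
\|XP_E\|^2\le2|X|_{2E}^2+\frac1{2E}\big|[X,[H,X]]\big|_E. \tag{8}
$$

Next comes the geometry. Removing the junctions from a ball of radius $r\le n$ leaves at most $2dk+1$ *segments*, that is, paths of ordinary sites. A closed ring is made into a segment by cutting one bond. Every site of a segment is within $r$ steps of one of its ends or of the center of the ball. So for $r\geq1$ the ball has at most $Cr$ sites.

Let $\mathcal F_r$ be the set of real functions with $|f|\le1$ that are supported in a ball of radius $r$ and change by at most $1/r$ across each frame bond. I work at scales $r\ge4$ with

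$$
\gamma\ge r^{-1/80},\qquad n\ge r^{2d+7}. \tag{9}
$$

Set $\lambda=r^{1/40}$ and $\xi=r^{-2d-6}$, and write $\hat O=F_\gamma(O)$.

At these scales the filter is local along the frame. Let $O$ be an even operator at $x$ with $\|O\|\le1$. Let $H^x$ consist of the on-site terms and frame bonds inside $B(x,\lambda)$. Let $H'$ be $H$ itself, or $H$ with some terms outside $H^x$ deleted.

The terms of $H'-H^x$ that touch the ball are of two kinds. There are at most $C$ frame bonds, which leave from its edge, and there are weak bonds of total norm at most $C\lambda/n$. By Duhamel's formula and the Lieb–Robinson bound for $H^x$, the evolutions of $O$ under $H'$ and $H^x$ differ by at most

$$
\min\big\{2,\ C|s|\,(e^{v|s|-\lambda}+\lambda/n)\big\}.
$$

After filtering, the difference is at most

$$
C_m(\gamma\lambda)^{-m}+C\gamma^{-1}(e^{-\lambda/2}+\lambda/n)\le C\xi ,
$$

where we used $\gamma\lambda\ge r^{1/80}$ and took $m$ large. This has two consequences:

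(i) Both $\hat O$ and $[H,\hat O]$ are within $C\xi$ of even operators supported in $B(x,\lambda)$.

(ii) If $x$ lies more than $\lambda$ steps from both ends of a segment $I$, then $\hat O$ is within $C\xi$ of $O$ filtered with the open-chain Hamiltonian $H_I$.

Now I use the gap of the chain to count carriers. Let $I$ be a segment of length $\ell\le Cr$ and charge $Q_I=\sum_{x\in I}q_x$. The signs of its hoppings can be gauged away. A product of many copies of an eigenstate of $H_I$ is a trial state for the long chain, so (2) implies

$$
H_I-\ell e(1)\ge\gamma|Q_I| .
$$

Conversely, cutting a long half-filled chain into pieces of length $\ell$ shows that $\min H_I\le\ell e(1)+2$.

Write $H=H_I+H_{\rm out}+V$, where $V$ contains the other bonds touching $I$. Then $\|V\|\le4+4d\ell/n\le C$, and $E_g\le\min H_I+\min H_{\rm out}+\|V\|$. Any unit vector $\Phi$ in the range of $P_1$ therefore has $\langle H_I\rangle_\Phi\le\min H_I+1+2\|V\|$. Consequently

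$$
K_\pm=H_I-\ell e(1)\mp\gamma Q_I\quad\text{satisfy}\quad K_\pm\ge0,\qquad\langle K_\pm\rangle_\Phi\le C. \tag{10}
$$

Let $A_x$ be $\eta^+_x$ filtered with $H_I$ at width $\gamma$. It raises $Q_I$ by $2$ and changes $H_I$ by at most $\gamma$, so it lowers $K_+$ by at least $\gamma$. Such operators can be counted by an argument of Buchholz [15].

Put $G=\sum_{x\in I}A_x^\dagger A_x$. Let $\Pi_j$ project onto $K_+<j\gamma$, and let $G_j=\|\Pi_jG\Pi_j\|$, so that $G_0=0$. By (3) for the chain,

$$
\beta=\max_x\sum_y\|[A_x,A_y^\dagger]\|\le C/\gamma .
$$

For a unit vector $\Psi$ in the range of $\Pi_j$, each $A_x\Psi$ lies in the range of $\Pi_{j-1}$. Hence

$$
\begin{aligned}
\langle G\rangle_\Psi^2\le\langle G^2\rangle_\Psi
&=\sum_{x,y}\langle A_yA_x\Psi,A_xA_y\Psi\rangle+\sum_{x,y}\langle A_x\Psi,[A_x,A_y^\dagger]A_y\Psi\rangle\\
&\le(G_{j-1}+\beta)\,\langle G\rangle_\Psi .
\end{aligned}
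$$

Thus $G_j\le j\beta$. Split $\Phi$ with $\Pi_j$, and use (10) together with $\|G\|\le C\ell$. With $j=\lceil\sqrt\ell\,\rceil$ this gives

$$
\langle G\rangle_\Phi\le2j\beta+\frac{C\ell}{j\gamma}\le\frac{C\sqrt r}{\gamma}.
$$

The same bound holds for the operators $A_x^\dagger$, with $K_-$ in place of $K_+$.

In a ball $B$ of radius at most $3r$, property (ii) applies to all but $C\lambda$ sites. The Schwarz inequality on each segment then yields

$$
\sum_{x\in B}\|\hat\eta^1_x\Phi\|\le C\lambda+Cr\xi+Cr^{3/4}\gamma^{-1/2}\le Cr^{3/4}\gamma^{-1/2}. \tag{11}
$$

The junctions have entered only through the harmless first term.

With so few carriers, the low-frequency part of the sum rule is small. Take $f\in\mathcal F_r$ and put

$$
X=\hat\eta^1(f),\qquad D_{xy}=[\hat\eta^1_x,[H,\hat\eta^1_y]].
$$

The total of $\eta^1$ commutes with $H$ and with every $\hat\eta^1_y$. So $D_{xy}$ sums to zero over either index, and

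$$
[X,[H,X]]=-\tfrac12\sum_{x,y}(f_x-f_y)^2D_{xy}.
$$

Only pairs with a site in the support of $f$ contribute.

If $\rho(x,y)>2\lambda$, then $\|D_{xy}\|\le C\xi$ by (i), and $D_{xy}$ also obeys (3). Taking the geometric mean, these pairs contribute at most $Cr\,\xi^{1/2}\gamma^{-d}\le Cr^{-2}$.

If $\rho(x,y)\le2\lambda$, then $(f_x-f_y)^2\le4\lambda^2/r^2$. There are at most $C\lambda$ choices of $y$ for each $x$, and $|\langle D_{xy}\rangle_\Phi|\le C\|\hat\eta^1_x\Phi\|$. By (11) and (9), these pairs contribute at most $C\lambda^3r^{-5/4}\gamma^{-1/2}\le Cr^{-187/160}$.

Therefore, for $E\le1$,

$$
\big|[X,[H,X]]\big|_E\le Cr^{-9/8}. \tag{12}
$$

What matters is that this beats $1/r$.

The filter can now be removed. Let $E\le\gamma/4$, so that $|X|_{2E}=|\eta(f)|_{2E}$. Then (8) and (12) give

$$
\|XP_E\|^2\le2|\eta(f)|_{2E}^2+Cr^{-9/8}/E .
$$

The remainder $Y=\eta^1(f)-X$ connects only levels more than $\gamma/2$ apart. Thus $P_{\gamma/4}YP_E=0$. Since the filter commutes with spectral projections,

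$$
\|YP_E\|\le C\,\|(1-P_{\gamma/4})\,\eta^1(f)P_E\| .
$$

Each bond term of $H$ commutes with $\eta^1_x+\eta^1_y$. The double commutator of the unfiltered $\eta^1(f)$ therefore has norm at most

$$
C\sum_{\langle xy\rangle}|t_{xy}|(f_x-f_y)^2\le C/r+Cr/n\le C/r .
$$

By (7), $\|YP_E\|^2\le C\gamma^{-1}\big(r^{-1}+E\|\eta(f)P_E\|^2\big)$. The last term can be absorbed when $E\le c_0\gamma$, for a small enough constant $c_0$.

Define

$$
s(r,E)=\max_{f\in\mathcal F_r}|\eta(f)|_E,\qquad b(r,E)=\max_{f\in\mathcal F_r}\|\eta(f)P_E\| .
$$

We have shown that, under (9) and for $E\le c_0\gamma$,

$$
b(r,E)^2\le C\Big[s(r,2E)^2+\frac{r^{-9/8}}E+\frac1{\gamma r}\Big]. \tag{13}
$$

Two further relations close the recursion. The first changes the scale:

$$
s(r',E)\le C\,(r'/r)\,s(r,E),\qquad4\le r\le r'\le n. \tag{14}
$$

To see this, take $f\in\mathcal F_{r'}$ and a maximal $r/4$-separated set $Z$ in the ball supporting $f$. By the decomposition into segments, $Z$ has at most $Cr'/r$ points, and at most $C$ of them lie in any ball of radius $r$. Put

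$$
\phi_z=(1-2\rho(\cdot,z)/r)_+,\qquad f_z=f\phi_z\Big/\max\Big(\tfrac12,\sum_{z'\in Z}\phi_{z'}\Big).
$$

Then $f=\sum_zf_z$, and each $f_z/C$ belongs to $\mathcal F_r$. This proves (14).

The second relation is the pseudospin algebra:

$$
s(r,E)\le8\,b(2r,E)^2,\qquad a(E)\le b(r,E). \tag{15}
$$

Indeed, $i\eta^3(f)=[\eta^1(g),\eta^2(f)]$ whenever $g=1$ on the support of $f$. Hence $|\eta(f)|_E\le2\|\eta(g)P_E\|\,\|\eta(f)P_E\|$.

For the first inequality in (15), let $f\in\mathcal F_r$ be supported in $B(x,r)$ and take $g=\min\{1,(2-\rho(x,\cdot)/r)_+\}$. Both $f/2$ and $g/2$ lie in $\mathcal F_{2r}$. For the second, take $f=\delta_x$ and $g=(1-\rho(x,\cdot)/r)_+$.

Combining (13), (14) and (15), we obtain for $r\le r'$, with (9) holding at scale $2r'$,

$$
s(r',E)\le C\Big[\Big(\frac{r'}r\Big)^2s(r,2E)^2+\frac{r'^{\,-9/8}}E+\frac1{\gamma r'}\Big]. \tag{16}
$$

It remains to choose the scales. Let $L=C_1/\gamma$, with $C_1$ a large constant, and put

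$$
r_j=L^{120+j},\qquad E_j=2^{-j}L^{-130},\qquad J=260(d+1).
$$

Suppose that $n\ge(2r_J)^{2d+7}$. This is the hypothesis of the theorem, with $p=(2d+7)(120+J)$. Then (9) holds at all scales from $r_0$ to $2r_J$, and every $E_j$ is at most $c_0\gamma$. I claim that

$$
s(r_j,E_j)\le L^{-4-j},\qquad0\le j\le J .
$$

For $j=0$, inequality (6) and $U\ge1/L$ give $s(r_0,E_0)\le CL^{-9/2}$. If the claim holds for some $j<J$, then (16) gives

$$
s(r_{j+1},E_{j+1})\le C\big[L^{-6-2j}+2^{j+1}L^{130-\frac98(121+j)}+L^{-120-j}\big]\le CL^{-6-j}.
$$

Since $J$ depends only on $d$, a large enough $C_1$ absorbs all the constants, and the claim follows.

Finally, (15) and (13) give $a(E_{J+1})^2\le b(r_J,E_{J+1})^2\le CL^{-5-J}$. By the choice of $J$ this reads

$$
a(E_{J+1})\le CL^{-5/2}\,E_{J+1}^{\,d+1}.
$$

For large $C_1$, Theorem 1 applies with $\epsilon=1$. All states within $E_{J+1}/2=c\gamma^{130}$ of the ground state are singlets. ∎

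The limits of these results should be stated. Both need real bipartite hopping, so frustrated lattices at weak coupling are not covered. Theorem 2 bounds the energy of every charged state from below. It does not show that this energy grows in proportion to the charge, as Grover's theorem does in its own range. The isotropic square lattice at small $U$ remains open, although Theorem 1 reduces it to an approximate estimate at a single energy.

One last point concerns transverse transport, on which Anderson and Baskaran also insist. The bonds outside the frame may be present everywhere, provided they are weak. The anisotropic square and cubic lattices, studied by approximate methods in [16], are the special case with no junctions. There, and on the networks with strong crossings, the current across the chains has no spectral weight below the gap. This says nothing about the metallic cuprates. It does show that an arbitrarily weak repulsion can remove the Fermi surface of a two- or three-dimensional lattice altogether, without any knowledge of what the spins do afterwards.
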